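\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathsf F}
\newcommand{\fg}{\mathfrak g}
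\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}

\title[Frobenius pushforwards of vector bundles]{Frobenius pushforwards of vector bundles on quadrics, flag varieties and toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rączka showed that high Frobenius pushforwards of all vector bundles on $\PP^n$ are direct sums of bundles from one finite list. We extend this to every smooth projective $n$-fold $X$ such that the complement of the diagonal in $X\times X$ has cohomological dimension less than $n$. We also extend it to odd-dimensional quadrics in every positive characteristic, with explicit summands and a sharp threshold. Finally, we prove that a smooth projective toric variety or a flag variety has such a finite list exactly when it has the Betti numbers of $\PP^n$. The only case left open is the adjoint variety of type $G_2$ in finitely many characteristics.
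\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth projective variety of dimension $n\geq1$ over $k$, and let $\F$ be its absolute Frobenius. Most of what is known about the direct summands of the bundles $\F^e_*\cE$ concerns line bundles $\cE$. Their pushforwards are sums of line bundles on $\PP^n$ by R.\ Hartshorne \cite{Har} and on toric varieties by J.\ Thomsen \cite{Tho}, and P.\ Achinger \cite{Ach15} proved that this happens only in the toric case. On quadrics, A.\ Langer \cite{Lan} and Achinger \cite{Ach12} decomposed the pushforwards of line bundles and spinor bundles. The structure sheaf was treated on $\mathrm{Gr}(2,N)$ by T.\ Raedschelders, \v S.\ \v Spenko and M.\ Van den Bergh \cite{RSV}. M.\ Kaneda \cite{Kan} decomposed $\F_*\cO$ for $p\geq 11$ on the \emph{adjoint variety of type $G_2$}, that is, on the five-dimensional flag variety of $G_2$ which is not a quadric.

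A result for \emph{arbitrary} vector bundles was found by F.\ Rączka. Fix a very ample line bundle $\cO(1)$ on $X$. Let $m(\cE)$ be the least positive integer such that for all $a\geq m(\cE)$ we have $H^i(\cE(a))=0$ for $i>0$ and $H^i(\cE(-a))=0$ for $i<n$. By \cite[Theorem 1.1]{R1}, if $X=\PP^n$ and $p^e\geq m(\cE)$, then
\begin{equation}\label{Pn}
\F^e_*\cE\cong\bigoplus_{i=0}^n(\Omega^i)^{\oplus h^i(\cE)}\oplus\bigoplus_{j=1}^n\cO(-j)^{\oplus b_j}.
\end{equation}

In this paper we ask on which varieties such a theorem holds. We say that $X$ has the \emph{decomposition property} if there are vector bundles $\Theta_0,\dots,\Theta_n$ and $\cB_1,\dots,\cB_r$, with $h^j(\Theta_i)=\delta_{ij}$ and $H^\bullet(\cB_j)=0$, such that for every vector bundle $\cE$ and all $e\gg0$
\begin{equation}\label{Dec}
\F^e_*\cE\cong\bigoplus_{i=0}^n\Theta_i^{\oplus h^i(\cE)}\oplus\bigoplus_{j=1}^r\cB_j^{\oplus b_j}
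\end{equation}
for some $b_j=b_j(\cE,e)$. By a flag variety we mean $G/P$ with $G$ semisimple and $P$ a reduced parabolic subgroup. Our main result answers the question for toric varieties and flag varieties.

\begin{thm}\label{Main}
There is an absolute constant $p_0$ with the following property. Let $X$ be a smooth projective toric variety or a flag variety. If $X$ is the adjoint variety of type $G_2$, assume that $p=3$ or $p>p_0$. Then the following are equivalent.
\begin{enumerate}
\item[a)] $X$ has the decomposition property.
\item[b)] There is a finite set of vector bundles such that, for every vector bundle $\cE$ and all $e\gg0$, the bundle $\F^e_*\cE$ is a direct sum of copies of its members.
\item[c)] $X$ has the Betti numbers of $\PP^n$. Equivalently, $X$ is a projective space, an odd-dimensional quadric, or the adjoint variety of type $G_2$.
\end{enumerate}
\end{thm}

The restriction on $p$ concerns one variety and only the implication c)$\Rightarrow$a). We do not compute $p_0$, and we do not settle the remaining primes for that variety.

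On a smooth quadric $Q\subset\PP^{n+1}$ we can name the summands. Sheafifying the minimal free resolution of $k$ over the homogeneous coordinate ring of $Q$ gives an exact complex $\dots\to\cP_2\to\cP_1\to\cP_0=\cO\to0$. Put $\Psi_0=\cO$ and $\Psi_i=\ker(\cP_i\to\cP_{i-1})$. Up to twist these are the bundles of M.\ Kapranov \cite{Kap}; on $\PP^n$ the same recipe gives $\Omega^i$. We normalize the spinor bundles $\Sigma$ by $H^0(\Sigma)=0\neq H^0(\Sigma(1))$.

\begin{thm}\label{Quad}
Let $\cE$ be a vector bundle on a smooth quadric of dimension $n\geq3$, in any characteristic $p>0$. If $n$ is even, assume that $H^{n/2}(\cE)=0$. Then for $p^e\geq2m(\cE)$
\begin{equation}\label{QDec}
\F^e_*\cE\cong\bigoplus_{0\leq i<n/2}\Big(\Psi_i^{\oplus h^i(\cE)}\oplus\Psi_i^\vee(-n)^{\oplus h^{n-i}(\cE)}\Big)\oplus\cB,
\end{equation}
where $\cB$ is a direct sum of line bundles $\cO(-j)$ with $1\leq j\leq n-1$ and twisted spinor bundles $\Sigma(-j)$ with $0\leq j\leq n-1$.
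\end{thm}

The hypothesis for even $n$ cannot be dropped, by Theorem \ref{Main}. The bound $2m(\cE)$ cannot be lowered to $2m(\cE)-1$ in any odd characteristic (Example \ref{Sharp}).

For general varieties we have a cohomological criterion. Recall that $\cd(U)$ is the largest $i$ such that $H^i(U,\cG)\neq0$ for some coherent sheaf $\cG$.

\begin{thm}\label{Crit}
Let $X$ be a smooth projective variety of dimension $n$ with diagonal $\Delta$, and assume that $\cd(X\times X\setminus\Delta)<n$. Then $X$ has the decomposition property. Moreover, there is a constant $C$, depending only on $(X,\cO(1))$, such that \eqref{Dec} holds whenever $p^e\geq C\,m(\cE)$.
\end{thm}

Projective spaces satisfy this hypothesis, and the proof gives back \eqref{Pn} with $C=1$ (Example \ref{ExPn}).

We now outline the proofs. The proof of \eqref{Pn} in \cite{R1} rests on the vanishing of $\Ext$ groups between the terms of Beilinson's spectral sequence. In general we cannot expect such vanishing: on the adjoint variety of type $G_2$ already $\Ext^1(\F_*\cO,\F_*\cO)\neq0$ for $p\geq11$ \cite{Kan}. We show instead that extensions \emph{become} split after a bounded number of pushforwards. This is a statement about Frobenius neighbourhoods of the diagonal, which were used to study $\F_*\cO$ by A.\ Samokhin \cite{Sam}. For $G_2$ we reduce the hypothesis of Theorem \ref{Crit} to the vanishing of a single cohomology class, by a Frobenius argument in the style of Peskine and Szpiro \cite{PS}. We check this vanishing over $\CC$ with the Casimir argument of Beilinson and Bernstein \cite{BB}.

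On a quadric, a bundle carries invariants attached to the spinor bundles in addition to its cohomology modules; see Malaspina and Rao \cite{MR}. We show that Frobenius trivializes them, because a maximal linear subspace of an odd-dimensional quadric is a set-theoretic complete intersection. The parity of $n$ plays a similar role for $D$-affinity of quadrics \cite{Lan,R2}. Finally, the implication b)$\Rightarrow$c) comes from pairs of subvarieties of at least complementary dimension which meet but can be moved apart.

\section{Preliminaries}

For a vector bundle $\cE$ on $X$ we write $\cE^D=\cE^\vee\otimes\omega_X$. The morphism $\F^e$ is finite and flat. The projection formula and duality give
\begin{equation}\label{proj}
H^i(\F^e_*\cE\otimes\cG)=H^i(\cE\otimes\F^{e*}\cG),\qquad (\F^e_*\cE)^D=\F^e_*(\cE^D)
\end{equation}
for every coherent sheaf $\cG$. The first identification is only semilinear, which is harmless because $k$ is perfect. We have $m(\cE^D)=m(\cE)$, and $m(\F^e_*\cE)=1$ whenever $p^e\geq m(\cE)$. The condition $m(\cE)=1$ passes to direct summands. For an ideal sheaf $\cI$ and $q=p^e$, the ideal generated by the $q$-th powers of its sections is $\cI^{[q]}=\F^{e*}\cI$. We use freely that the Krull--Schmidt theorem holds for vector bundles on $X$, and that indecomposable bundles have local endomorphism rings \cite{At}.

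Suppose we are given exact sequences
\begin{equation}\label{syz}
0\to\Psi_j\to\cP_j\to\Psi_{j-1}\to0\qquad(j\geq1),\qquad\Psi_0=\cO_X,
\end{equation}
where each $\cP_j$ is a finite sum of line bundles $\cO(-a)$ with $a\geq1$. Let $\eta_i\in H^i(\Psi_i)$ be the image of $1\in H^0(\cO_X)$ under the connecting maps.

\begin{lem}\label{Univ}
If $m(\cE)=1$, then the map $\Hom(\Psi_i,\cE)\to H^i(\cE)$, $g\mapsto g(\eta_i)$, is surjective. For any $\cE$, it is injective if $H^{i-j}(\cP_j^\vee\otimes\cE)=0$ for $1\leq j\leq i$.
\end{lem}

\begin{proof}
Up to sign, this map is the composite for $j=i,\dots,1$ of the middle arrows in the exact sequences
\[
\Ext^{i-j}(\cP_j,\cE)\to\Ext^{i-j}(\Psi_j,\cE)\to\Ext^{i-j+1}(\Psi_{j-1},\cE)\to\Ext^{i-j+1}(\cP_j,\cE).\qedhere
\]
\end{proof}

Next, let $Q$ be a smooth quadric of dimension $n\geq3$, so that $\omega_Q=\cO(-n)$, and put $l=\lfloor n/2\rfloor$. We write its equation as $z^2+\sum_{j=0}^lx_jy_j$, where $z$ is omitted if $n$ is even. On $W=\bigwedge^\bullet k^{l+1}$ consider the matrix of linear forms
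\[
\varphi=z\varepsilon+\sum_{j=0}^l(x_je_j+y_j\iota_j).
\]
Here $\varepsilon$ is the parity operator, $e_j$ is exterior multiplication by the $j$-th basis vector, and $\iota_j$ is the corresponding contraction. The square of $\varphi$ is the equation of $Q$. The image $\cS$ of $\varphi:W\otimes\cO_Q(-1)\to W\otimes\cO_Q$ is the spinor bundle if $n$ is odd, and the sum of the two spinor bundles if $n$ is even.

\begin{thm}[{\cite{BEH,Kn}; see \cite[Section 1.3]{Ach12}}]\label{ACM}
In any characteristic, a vector bundle $\cE$ on $Q$ satisfies $H^i(\cE(t))=0$ for all $0<i<n$ and $t\in\ZZ$ if and only if it is a direct sum of line bundles and twisted spinor bundles. Moreover $\cS^\vee\cong\cS(1)$, and there is an exact sequence
\begin{equation}\label{spin}
0\to\cS\to W\otimes\cO\to\cS(1)\to0
\end{equation}
which identifies $W$ with $H^0(\cS(1))$.
\end{thm}

Finally, we need one fact about enveloping algebras.

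\begin{thm}\label{Prim}
Let $\fg$ be the complex simple Lie algebra of type $G_2$. Let $J\subset U(\fg)$ be a prime ideal containing the kernel of the central character of the trivial representation. If $U(\fg)/J$ has Gelfand--Kirillov dimension less than $10$, then $J=\fg U(\fg)$.
\end{thm}

Indeed, $J$ is primitive \cite[8.5.7]{Dix}. Its central character is integral, so its associated variety is the closure of a special nilpotent orbit \cite{BV,BoBr}. The special orbits of $G_2$ have dimensions $0$, $10$ and $12$ \cite[Section 8.4]{CM}. Hence $J$ annihilates a finite-dimensional simple module, which must be the trivial one.

\section{Proof of Theorem \ref{Crit}}

Put $Y=X\times X$ and $U=Y\setminus\Delta$, and let $\cI$ be the ideal sheaf of $\Delta$. Choose a resolution
\begin{equation}\label{res}
\dots\to\cL_1\to\cL_0\to\cI\to0
\end{equation}
by finite sums of line bundles $\cO(-a,-b)$ with $a,b\geq1$. It breaks into exact sequences $0\to\cK_{j+1}\to\cL_j\to\cK_j\to0$ with $\cK_0=\cI$. Let
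\[
\theta_j\in H^j(U,\cK_j)
\]
be the image of $1\in H^0(U,\cI)$ under the connecting maps. These classes are defined in any characteristic. If $\cd(U)<n$, then $\theta_n=0$. Our first lemma includes the converse.

\begin{lem}\label{OneClass}
Assume that $\theta_n=0$ for some resolution \eqref{res}. Then there is $q_0=p^{e_0}$ such that the map
\begin{equation}\label{zero}
H^j\big(Y,(\cE\boxtimes\cE')\otimes\cI^{[q_0]}\big)\to H^j\big(Y,(\cE\boxtimes\cE')\otimes\cI\big)
\end{equation}
is zero whenever $j\leq n$ and $m(\cE)=m(\cE')=1$. Moreover, $\cd(U)<n$.
\end{lem}

\begin{proof}
For coherent $\cK$ we have $H^i(U,\cK)=\varinjlim_q\Ext^i_Y(\cI^{[q]},\cK)$. Up to sign, $\theta_n$ is the image of the Yoneda class $\theta\in\Ext^n_Y(\cI,\cK_n)$ of \eqref{res}. So $\theta$ restricts to zero on some $\cI^{[q_0]}$.

Let $\cG=\cE\boxtimes\cE'$. By the Künneth formula, $\cG\otimes\cL_s$ has cohomology only in degree $2n$. In particular $H^{j+s}(\cG\otimes\cL_s)=0$ for $j\leq n$ and $s\leq n-1$. Hence the iterated connecting map
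\[
H^j(\cG\otimes\cI)\to H^{j+n}(\cG\otimes\cK_n),
\]
which is multiplication by $\theta$, is injective. Its composite with \eqref{zero} vanishes, so \eqref{zero} vanishes.

Now apply this to $\cE=\cE'=\F^e_*\cO(a)$, for fixed $a\in\ZZ$ and $q=p^e\gg0$. By the projection formula on $Y$, the map $H^j(\cI^{[qq_0]}(a,a))\to H^j(\cI^{[q]}(a,a))$ is zero for $j\leq n$. Serre duality on $Y$ then gives $H^i(U,\omega_Y(-a,-a))=0$ for $i\geq n$. Every coherent sheaf on $U$ is a quotient of a finite sum of these line bundles, so $\cd(U)<n$ by descending induction on $i$.
\end{proof}

For the rest of this section we assume that $\cd(U)<n$, and we write $\Phi=\F^{e_0}_*$. The next lemma is the main step.

\begin{lem}\label{Key}
Let $\cE$ and $\cE'$ be vector bundles with $m(\cE)=m(\cE')=1$.
\begin{enumerate}
\item[a)] The map $\Hom(\Phi\cE,\Phi\cE')\to\bigoplus_i\Hom_k(H^i(\Phi\cE),H^i(\Phi\cE'))$ is surjective.
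\item[b)] If all connecting maps of an exact sequence $0\to\cE'\to\cE''\to\cE\to0$ vanish, then the sequence splits after applying $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\cG=\cE\boxtimes\cE'^D$. Its pushforward by the $e_0$-th Frobenius of $Y$ is $\Phi\cE\boxtimes\Phi(\cE'^D)$. So the projection formula gives
\[
H^j(Y,\cG/\cI^{[q_0]}\cG)=H^j\big(X,\Phi\cE\otimes\Phi(\cE'^D)\big).
\]
Under this identification, restriction from $Y$ is the cup product. Further restriction to $\Delta$ is induced by the natural map $\nu:\Phi\cE\otimes\Phi(\cE'^D)\to\Phi(\cE\otimes\cE'^D)$.

a) By Lemma \ref{OneClass}, the map $H^n(\cG\otimes\cI^{[q_0]})\to H^n(\cG)$ is zero. Therefore the cup product
\[
\bigoplus_iH^i(\Phi\cE)\otimes H^{n-i}\big((\Phi\cE')^D\big)\to H^n\big(\Phi\cE\otimes(\Phi\cE')^D\big)
\]
is injective. Its Serre dual is, up to signs, the map in a).

b) Let $\epsilon\in\Ext^1(\cE,\cE')$ be the class of the sequence. Serre duality identifies it with the functional
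\[
\lambda_\epsilon:H^{n-1}(\cE\otimes\cE'^D)\xrightarrow{\ \partial\ }H^n(\cE'\otimes\cE'^D)\to H^n(\omega_X).
\]
We have $\partial(\xi\cup\zeta)=\partial\xi\cup\zeta=0$ for $\xi\in H^i(\cE)$ and $\zeta\in H^{n-1-i}(\cE'^D)$. So $\lambda_\epsilon$ vanishes on the image of $H^{n-1}(Y,\cG)$.

Let $x\in H^{n-1}(\cG/\cI^{[q_0]}\cG)$. The obstruction to lifting $\nu(x)$ to $H^{n-1}(Y,\cG)$ lies in the image of $H^n(\cG\otimes\cI^{[q_0]})\to H^n(\cG\otimes\cI)$, which is zero. Thus $\lambda_\epsilon\circ\nu=0$. The pairing of $\Phi\cE'$ with $\Phi(\cE'^D)$ is $\nu$ followed by evaluation and the trace $\mathrm{Tr}:\Phi\omega_X\to\omega_X$. By naturality of $\nu$ we get $\lambda_{\Phi\epsilon}=\mathrm{Tr}\circ\lambda_\epsilon\circ\nu=0$, so $\Phi\epsilon=0$.
\end{proof}

\begin{lem}\label{Unique}
Let $m(\cE)=m(\cE')=1$, and let $\cA$ and $\cA'$ be indecomposable summands of $\Phi\cE$ and $\Phi\cE'$. Then $\sum_ih^i(\cA)\leq1$. If $H^i(\cA)$ and $H^i(\cA')$ are both nonzero, then $\cA\cong\cA'$.
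\end{lem}

\begin{proof}
The surjectivity in Lemma \ref{Key} a) passes to direct summands. Hence $\prod_i\End_kH^i(\cA)$ is a quotient of the local ring $\End(\cA)$, which gives the first claim. For the second, choose maps $\cA\to\cA'$ and $\cA'\to\cA$ that are bijective on $H^i$. Neither composite is nilpotent, so both are automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Crit}]
Choose sequences \eqref{syz} in which the $\cP_j$ have cohomology only in degree $n$. Then $\eta_i\neq0$ for $0\leq i\leq n$. Put
\[
\cT=\cO(-n-1)\oplus\bigoplus_{i=0}^n\Psi_i.
\]
Fix $e_1$ with $p^{e_1}\geq m_1:=\max(m(\cT),n+1)$, and let $c=e_0+e_1$.

Suppose first that $m(\cE)=1$. Then $\cE$ is $(n+1)$-regular in the sense of Castelnuovo and Mumford, so evaluation gives an exact sequence of vector bundles
\begin{equation}\label{ev}
0\to\cN\to\Hom(\cT,\cE)\otimes\cT\to\cE\to0.
\end{equation}
By Lemma \ref{Univ} the evaluation map is surjective on every $H^i$, so the connecting maps of \eqref{ev} vanish. By regularity it is also surjective on global sections after twisting by $\cO(a)$ with $a\geq n+1$. The long exact sequences of the twists of \eqref{ev} now show that $m(\cN)\leq m_1$. We may therefore apply Lemma \ref{Key} b) to the pushforward of \eqref{ev} by $\F^{e_1}$. It shows that $\F^c_*\cE$ is a direct summand of a sum of copies of $\F^c_*\cT$.

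Now let $\cE$ be arbitrary and $p^e\geq p^cm(\cE)$. Applying the above to $\F^{e-c}_*\cE$, we see that $\F^e_*\cE$ is a sum of copies of the finitely many indecomposable summands of $\F^c_*\cT=\Phi(\F^{e_1}_*\cT)$. Since $H^i(\cT)\neq0$, Lemma \ref{Unique} shows that for each $0\leq i\leq n$ exactly one of these summands, up to isomorphism, has nonzero $H^i$. Call it $\Theta_i$; it satisfies $h^j(\Theta_i)=\delta_{ij}$. The other summands have no cohomology. Comparing cohomology, the multiplicity of $\Theta_i$ in $\F^e_*\cE$ is $h^i(\cE)$. The theorem follows with $C=p^c$.
\end{proof}

\begin{ex}\label{ExPn}
On $\PP^n\times\PP^n$ the diagonal is cut out by the maximal minors of a $2\times(n+1)$ matrix. The Eagon--Northcott complex is a resolution \eqref{res} with $\cK_n=0$, so $\theta_n=0$ and we may take $e_0=0$. The bundle $\Omega^i$ is indecomposable, with $m(\Omega^i)=1$ and $H^i(\Omega^i)\neq0$. Let $p^e\geq m(\cE)$. By Lemma \ref{Unique}, every indecomposable summand of $\F^e_*\cE$ with nonzero cohomology is some $\Omega^i$. The other summands have no intermediate cohomology in any twist, so they are line bundles by Horrocks' criterion. This recovers \eqref{Pn}.
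\end{ex}

\section{Proof of Theorem \ref{Quad}}

Let $R$ be the homogeneous coordinate ring of $Q$. By Tate's construction \cite{Tate}, the minimal free resolution of $k$ over $R$ is linear, and
\[
\cP_j=\cO(-j)^{\oplus\beta_j},\qquad\sum_j\beta_jt^j=\frac{(1+t)^{n+2}}{1-t^2}.
\]
The bundle $\Psi_i$ is the sheaf associated with the $(i+1)$-st syzygy module of $k$. For $i\leq n$ this module has depth $i+1$.

\begin{lem}\label{Psi}
For $0\leq i<n$ we have $H^\bullet(\Psi_i)=k\eta_i\neq0$ and $\End(\Psi_i)=k$. The bundle $\Psi_n^D$ is a direct summand of a sum of copies of $\cS(1)$.
\end{lem}

\begin{proof}
The first claim holds because $\cP_1,\dots,\cP_{n-1}$ have no cohomology. The group $H^{i-j}(\Psi_i(j))$ vanishes for $1\leq j<i$ by the depth of the syzygy module, and for $j=i\geq1$ by minimality of the resolution. So $\End(\Psi_i)$ embeds in $H^i(\Psi_i)$ by Lemma \ref{Univ}.

The $(n+1)$-st syzygy module is maximal Cohen--Macaulay. By Theorem \ref{ACM} it is a sum of free modules and spinor modules. It has $\beta_{n+1}=2^{n+1}$ minimal generators, all of degree $n+1$, and $\beta_{n+2}=2^{n+1}$ minimal relations. A spinor module has as many relations as generators, so there is no free summand. Hence $\Psi_n$ is a sum of bundles $\Sigma(-n)$, and $\Psi_n^D$ is a sum of bundles $\Sigma^\vee$.
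\end{proof}

We first give a criterion for splitting off $\Psi_i$, and then check it for Frobenius pushforwards.

\begin{lem}\label{Split}
Let $m(\cE)=1$ and $0\leq i<n$. Assume that the map $H^i(\cE\otimes\cS)\to H^i(\cE)\otimes W$ given by \eqref{spin} is zero. Then $\Psi_i^{\oplus h^i(\cE)}$ is a direct summand of $\cE$.
\end{lem}

\begin{proof}
The hypotheses pass to direct summands. By induction on $h^i(\cE)$, it suffices to split off one copy of $\Psi_i$, given a class $0\neq\xi\in H^i(\cE)$.

By assumption the cup product $H^i(\cE)\otimes H^0(\cS(1))\to H^i(\cE\otimes\cS(1))$ is injective. By Lemma \ref{Psi}, so is
\begin{equation}\label{cup}
H^i(\cE)\otimes H^0(\Psi_n^D)\to H^i(\cE\otimes\Psi_n^D).
\end{equation}
Consider the sequences dual to \eqref{syz},
\begin{equation}\label{dualsyz}
0\to\Psi_{j-1}^D\to\cO(j-n)^{\oplus\beta_j}\to\Psi_j^D\to0.
\end{equation}
We have $h^1(\Psi_{n-1}^D)=h^{n-1}(\Psi_{n-1})=1$ and $H^1(\cO)=0$. So some $s\in H^0(\Psi_n^D)$ does not lift to $H^0(\cO^{\oplus\beta_n})$. Since \eqref{cup} is injective, $\xi\cup s$ does not lift to $H^i(\cE)^{\oplus\beta_n}$. It therefore has nonzero image in $H^{i+1}(\cE\otimes\Psi_{n-1}^D)$.

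For $i<j<n$ the connecting map
\[
H^{i+n-j}(\cE\otimes\Psi_j^D)\to H^{i+n-j+1}(\cE\otimes\Psi_{j-1}^D)
\]
is injective, because $m(\cE)=1$ gives $H^{i+n-j}(\cE(j-n))=0$. Let $\zeta\in H^{n-i}(\Psi_i^D)$ be the image of $s$ under the connecting maps of \eqref{dualsyz}. We have shown that $\xi\cup\zeta$ is nonzero in $H^n(\cE\otimes\Psi_i^D)=\Hom(\cE,\Psi_i)^*$. Hence there is $f:\cE\to\Psi_i$ with $f(\xi)\neq0$.

By Lemma \ref{Univ} there is $g:\Psi_i\to\cE$ with $g(\eta_i)=\xi$. Then $fg$ is a nonzero element of $\End(\Psi_i)=k$, so $g$ is a split injection.
\end{proof}

\begin{lem}\label{Kill}
If $q=p^e\geq2m(\cE)$ and $i<n/2$, then the map $H^i(\F^e_*\cE\otimes\cS)\to H^i(\F^e_*\cE)\otimes W$ is zero.
\end{lem}

\begin{proof}
By \eqref{proj}, it suffices to show that each coordinate $\cS\to\cO$, in the standard basis of $W$, induces the zero map $H^i(\cE\otimes\F^{e*}\cS)\to H^i(\cE)$. The image of such a coordinate is the ideal generated by one row of $\varphi$. It has the form $\cI_\Lambda=(z,u_0,\dots,u_l)$ with $u_j\in\{x_j,y_j\}$, where $z$ is omitted for even $n$. Put
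\[
\begin{cases}
\cJ=(u_0,\dots,u_l),\quad v=z&\text{if $n$ is odd},\\
\cJ=(x_0+y_0,u_1,\dots,u_l),\quad v=u_0&\text{if $n$ is even}.
\end{cases}
\]
Then $\cI_\Lambda\subset\cJ+(v)$, and the equation of $Q$ gives $v^2\in\cJ$. So $\cI_\Lambda^{[q]}\subset\cJ^t$ for $t=\lfloor q/2\rfloor\geq m(\cE)$, and our map factors through $H^i(\cE\otimes\cJ^t)$.

The ideal $\cJ$ is generated by a regular sequence of $l+1$ linear forms in $R$. Hence $\cJ^t$ has a resolution of length $l$ whose $j$-th term is a sum of copies of $\cO(-t-j)$. For $j\leq l$ we have $i+j<n$, so $H^{i+j}(\cE(-t-j))=0$. Therefore $H^i(\cE\otimes\cJ^t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Quad}]
We have $m(\F^e_*\cE)=1$. Lemmas \ref{Split} and \ref{Kill}, applied to each $i<n/2$ in turn, give
\[
\F^e_*\cE\cong\bigoplus_{i<n/2}\Psi_i^{\oplus h^i(\cE)}\oplus\cE_1.
\]
The bundle $\cE_1^D$ is a direct summand of $\F^e_*(\cE^D)$, and $h^i(\cE_1^D)=h^{n-i}(\cE)$ for $i<n/2$. The same lemmas apply to it. After dualizing back we obtain \eqref{QDec}, for some bundle $\cB$ with $m(\cB)=1$.

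Comparing cohomology, and using the hypothesis on $H^{n/2}$ if $n$ is even, we get $H^\bullet(\cB)=0$. By Theorem \ref{ACM}, $\cB$ is a sum of line bundles and twisted spinor bundles. Those without cohomology are exactly the ones listed in the theorem.
\end{proof}

\begin{ex}\label{Sharp}
Let $n=3$, let $p$ be odd, and put $t=(p+1)/2$. We construct $\cE$ with $m(\cE)=t$, so that $p=2m(\cE)-1$, for which \eqref{QDec} fails with $e=1$.

Let $\mathfrak m\subset R$ be the irrelevant ideal. The minimal presentation of $\mathfrak m^t$ is linear, and it gives an exact sequence
\[
0\to\cN\to\cO(-t-1)^{\oplus b}\to\cO(-t)^{\oplus a}\to\cO\to0.
\]
We read off that $H^1(\cN(j))=0$ and $H^2(\cN(j))=(R/\mathfrak m^t)_j$ for all $j$. Also $H^0(\cN(j))=0$ for $j\leq0$, and $H^3(\cN(j))=0$ for $j\geq t$. So $\cE=\cN^D$ has $m(\cE)=t$ and $h^1(\cE)=1$. If \eqref{QDec} held, then $\Psi_1$ would be a summand of $\F_*\cE$. Since $H^0(\cS(1))$ embeds in $H^1(\Psi_1\otimes\cS(1))$, we would get $H^1(\F_*\cE\otimes\cS(1))\neq0$.

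On the other hand, $\cE$ has the resolution $0\to\omega_Q\to\cO(t-3)^{\oplus a}\to\cO(t-2)^{\oplus b}$. For a contradiction it is enough to show that the groups
\[
H^1(\F_*\cO(t-2)\otimes\cS(1)),\qquad H^2(\F_*\cO(t-3)\otimes\cS(1)),\qquad H^3(\F_*\omega_Q\otimes\cS(1))
\]
vanish. The third is dual to $H^0(\F^*\cS)$, which is zero because $\F^*\varphi$ kills no nonzero constant vector. For the first two we use two facts from \cite[Section 4 and Theorem 2]{Ach12}. First, $H^1(\cS\otimes\cS(j))$ is nonzero only for $j=0$; by \eqref{spin}, $H^2(\cS\otimes\cS(j))$ is then nonzero only for $j=-1$. Second, $\F_*\cO(d)$ is a sum of line bundles and of bundles $\cS(j)$ with $d-jp\leq(3p-5)/2$. So $\cS(-1)$ does not occur in $\F_*\cO(t-2)$, and $\cS(-2)$ does not occur in $\F_*\cO(t-3)$. Both groups therefore vanish.
\end{ex}

\section{The adjoint variety of type $G_2$}

In this section we prove the following.

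\begin{thm}\label{G2}
There is $p_0$ such that the adjoint variety of type $G_2$ has the decomposition property if $p=3$ or $p>p_0$.
\end{thm}

This variety has a smooth projective model over $\ZZ$. Its dimension is $n=5$, and its canonical bundle is $\cO(-3)$, where $\cO(1)$ generates the Picard group. In the next three lemmas $X$ denotes the adjoint variety \emph{over $\CC$}, and $Y$, $U$, $\cI$ are as in Section 3. The Lie algebra $\fg\times\fg$ acts on the sheaf of sections of each homogeneous bundle on $Y$, and hence on its cohomology over $U$.

\begin{lem}\label{Trivial}
For $j\geq n$, the action of $\fg\times\fg$ on $H^j(U,\omega_Y)$ is trivial.
\end{lem}

\begin{proof}
The centre of $U(\fg\times\fg)$ acts on the sheaf $\omega_Y$ by a character. It is the character of the trivial representation, since $H^{2n}(Y,\omega_Y)=\CC$. So it suffices to show that $H^j(U,\omega_Y)$ is finite-dimensional. The only nonzero local cohomology sheaf of $\omega_Y$ along $\Delta$ is $\cH=\cH^n_\Delta(\omega_Y)$, so there is an exact sequence
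\[
H^j(Y,\omega_Y)\to H^j(U,\omega_Y)\to H^{j+1-n}(Y,\cH).
\]
We must show that $M=H^i(Y,\cH)$ is finite-dimensional for $i>0$.

Filter $\cH$ by the subsheaves annihilated by the powers of $\cI$. The associated graded sheaf is $\omega_X\otimes\Sym T_X$. Either copy of $\fg$ acts on it, up to sign, by multiplication through $\fg\to H^0(T_X)$. For the induced filtration, $\operatorname{gr}M$ is a subquotient of the $\Sym\fg$-module
\[
H^i(X,\omega_X\otimes\Sym T_X)=\Gamma(\fg^*,R^i\mu_*\pi^*\omega_X),
\]
where $\pi:T^*X\to X$ is the projection and $\mu:T^*X\to\fg^*$ is the moment map. As $\mu$ is proper, this module is finitely generated. It is supported where $\mu$ has fibres of positive dimension, and this locus has dimension less than $\dim T^*X=10$. So $M$ is finitely generated, of Gelfand--Kirillov dimension less than $10$, over either copy of $U(\fg)$.

Let $v_1,\dots,v_r$ generate $M$ over the second copy, and let $J$ be the annihilator of $M$ in the first copy. The two actions commute, so $u\mapsto(uv_1,\dots,uv_r)$ embeds $U(\fg)/J$ in $M^{\oplus r}$. By Theorem \ref{Prim}, every prime ideal containing $J$ equals $\fg U(\fg)$. Hence $J$ contains a power of $\fg U(\fg)$ and has finite codimension. Thus $M$ is finite-dimensional.
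\end{proof}

\begin{lem}\label{Casimir}
Let $j\geq n$, and let $\cL$ be a finite sum of line bundles $\cO(-a,-a)$ with $a\geq3$. There is an isomorphism
\[
H^j(U,\cL)\cong H^{2n}(Y,\cL)\otimes H^j(U,\omega_Y),
\]
natural with respect to all $\cO_Y$-linear maps between such bundles.
\end{lem}

\begin{proof}
Put $V=H^{2n}(Y,\cL)=\Hom(\cL,\omega_Y)^*$. The canonical map $\cL\to V\otimes\omega_Y$ is natural in $\cL$, and we claim that it is bijective on $H^j(U,-)$. We may assume that $\cL=\cO(-a,-a)$. Then $V$ is an irreducible representation, say of highest weight $\lambda$, and $\cL$ is a homogeneous subbundle of $V\otimes\omega_Y$.

We argue as in \cite{BB}. Let $\rho$ be half the sum of the positive roots of $\fg\times\fg$. The Casimir element acts on the irreducible homogeneous bundle of highest weight $\gamma$ by $c(\gamma)=|\gamma+\rho|^2-|\rho|^2$, and on $V$ by $c(\lambda)$. By Bott's theorem, $\omega_Y$ has weight $w\rho-\rho$ for some $w$ in the Weyl group. So the composition factors of the homogeneous bundle $V\otimes\omega_Y$ have highest weights $w\rho-\rho+\sigma$, with $\sigma$ a weight of $V$. We have
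\[
|w\rho+\sigma|=|\rho+w^{-1}\sigma|\leq|\rho+\lambda|,
\]
with equality only for the weight $\sigma=w\lambda$, which has multiplicity one. Thus at most one composition factor has eigenvalue $c(\lambda)$. The factor $\cL$ does, because $H^{2n}(Y,\cL)=V$.

It follows that $\cL$ is the generalized $c(\lambda)$-eigenspace of the Casimir element on the sheaf $V\otimes\omega_Y$. Hence $H^j(U,\cL)$ is the generalized $c(\lambda)$-eigenspace in $V\otimes H^j(U,\omega_Y)$. By Lemma \ref{Trivial} this is the whole space.
\end{proof}

\begin{lem}\label{Theta}
If the terms of \eqref{res} are sums of line bundles $\cO(-a,-a)$ with $a\geq3$, then $\theta_n=0$.
\end{lem}

\begin{proof}
The bundles $\cL_s$ have cohomology only in degree $2n$, so the complex $H^{2n}(Y,\cL_\bullet)$ computes $H^\bullet(Y,\cI)$. The latter vanishes, because $H^\bullet(Y,\cO_Y)=H^\bullet(X,\cO_X)=\CC$. By Lemma \ref{Casimir}, the complex $H^j(U,\cL_\bullet)$ is exact for every $j\geq n$.

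We prove that $\theta_j=0$ for $j\geq n$ by descending induction. This is clear for $j>2n$. If $\theta_{j+1}=0$, then $\theta_j$ is the image of some $x\in H^j(U,\cL_j)$. Since $\theta_j$ is the boundary of $\theta_{j-1}$, it maps to zero in $H^j(U,\cL_{j-1})$. By exactness $x$ comes from $H^j(U,\cL_{j+1})$, and so $\theta_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{G2}]
Choose a resolution as in Lemma \ref{Theta} over $\QQ$. By flat base change, $\theta_n=0$ over $\QQ$. For a suitable integer $N\geq1$, the exact sequence
\[
0\to\cK_n\to\cL_{n-1}\to\dots\to\cL_0\to\cI\to0
\]
extends to an exact sequence of flat sheaves over $\ZZ[1/N]$ for which $\theta_n$ still vanishes. Let $p>p_0:=N$. After base change to $k$ the sequence stays exact and $\theta_n=0$. Lemma \ref{OneClass} gives $\cd(U_k)<n$, and Theorem \ref{Crit} applies.

Now let $p=3$, and let $X$ be the adjoint variety over $k$. The special isogeny of $G_2$ exchanges the two classes of maximal parabolic subgroups \cite{St}. It gives a finite purely inseparable morphism $f:Q\to X$ from the five-dimensional quadric. For $s\gg0$, raising functions to the power $p^s$ defines a finite morphism of schemes $g:X\to Q$ with $fg=\F^s$. Then
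\[
\F^{e+s}_*\cE=f_*\F^e_*(g_*\cE).
\]
Both $f_*$ and $g_*$ preserve vector bundles and the numbers $h^i$. So $X$ inherits the decomposition property from $Q$, where it holds by Theorem \ref{Quad}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

It remains to find an obstruction to condition b). Let $0<c<n$. By a \emph{$c$-pair} we mean a pair $(V,Z)$ of closed integral Cohen--Macaulay subvarieties of $X$ such that
\[
\operatorname{codim}V=c\leq\dim Z\qquad\text{and}\qquad V\cap Z\neq\emptyset.
\]

\begin{lem}\label{Pair}
For every $c$-pair $(V,Z)$ there is a vector bundle $\cE$ with $h^c(\cE)=1$ such that a generator of $H^c(\cE)$ vanishes on $X\setminus V$, but does not vanish on any open neighbourhood of $Z$.
\end{lem}

\begin{proof}
Choose an exact sequence
\[
0\to\cE\to\cG_{c-1}\to\dots\to\cG_0\to\cO_V\to0
\]
in which the $\cG_j$ are sums of very negative line bundles. As $Z$ is Cohen--Macaulay, we can arrange that $H^i(X,\cG_j)=0$ for $i<n$ and $H^i(Z,\cG_j|_Z)=0$ for $i<c$. As $V$ is Cohen--Macaulay of codimension $c$, the sheaf $\cE$ is locally free. The connecting maps identify $H^c(\cE)$ with $H^0(\cO_V)=k$. The class $\xi$ corresponding to $1$ clearly vanishes on $X\setminus V$.

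Let $\iota:Z\to X$ be the inclusion. Restricting the triangle $\cG_\bullet\to\cO_V\to\cE[c]$ to $Z$ gives an exact sequence
\[
\mathbb H^0(Z,\cG_\bullet|_Z)\to\mathbb H^0(Z,L\iota^*\cO_V)\to H^c(Z,\cE|_Z).
\]
The first term is zero, since $H^j(Z,\cG_j|_Z)=0$ for $j<c$. The image of $1$ in the middle term is nonzero, since it maps to $1\in H^0(\cO_{V\cap Z})$. Hence $\xi|_Z\neq0$.
\end{proof}

\begin{lem}\label{Obstruction}
Assume that there are $c$-pairs $(V_j,Z_j)$, $j=1,2,\dots$, such that $V_i\cap Z_j=\emptyset$ for all $i<j$. Then condition b) of Theorem \ref{Main} fails.
\end{lem}

\begin{proof}
Let $\cE_j$ be the bundle attached to $(V_j,Z_j)$ by Lemma \ref{Pair}, and let $e_j\geq0$ be arbitrary. Let $\cA_j$ be the unique indecomposable summand of $\F^{e_j}_*\cE_j$ with $H^c\neq0$. Frobenius pushforward does not change the underlying sheaf of abelian groups. So the generator of $H^c(\cA_j)$ vanishes on $X\setminus V_j$ and on no neighbourhood of $Z_j$. For $i<j$, the open set $X\setminus V_i$ is a neighbourhood of $Z_j$. Restriction to it kills $H^c(\cA_i)$ but not $H^c(\cA_j)$. The bundles $\cA_j$ are therefore pairwise non-isomorphic.
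\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We first recall why the two forms of c) agree. A smooth projective toric variety with $b_2=1$ is a projective space. For $G/P$ with $b_2=1$ we may take $G$ simple and $P$ maximal. Its Poincaré polynomial is that of $\PP^n$ exactly when the degrees of the Weyl group of $G$ are those of the Weyl group of $P$ together with $n+1$. The tables of degrees leave the pairs $(A_r,A_{r-1})$, $(B_r,B_{r-1})$, $(C_r,C_{r-1})$ and $(G_2,A_1)$. These give the varieties listed.

The implication c)$\Rightarrow$a) follows from \eqref{Pn} and Theorems \ref{Quad} and \ref{G2}, and a)$\Rightarrow$b) is clear. For b)$\Rightarrow$c), we assume that c) fails and verify the hypothesis of Lemma \ref{Obstruction}.

Let $X=G/P$. Then $b_{2c}(X)\geq2$ for some $0<c<n$, so there are distinct minimal coset representatives $u,w$ of length $c$. The opposite Schubert variety $V=X^u$ has codimension $c$ and the Schubert variety $X_w$ has dimension $c$. They are disjoint because $u\not\leq w$, and both are Cohen--Macaulay \cite[Section 3.4]{BK}. Let $Z$ be a translate of $X_w$ that meets $V$. The set
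\[
G^\circ=\{g\in G:V\cap gZ=\emptyset\}
\]
is open and nonempty, hence dense. So we can choose $g_1,g_2,\ldots\in G$ successively with $g_j\in\bigcap_{i<j}g_iG^\circ$. The $c$-pairs $(g_jV,g_jZ)$ are as required.

Let $X$ be toric and not a projective space. By \cite[Proposition 3.2]{Bat}, its fan has ray generators $v_0,\dots,v_r$ with sum zero such that every proper subset of them spans a cone of the fan. These cones define an open subset $\PP^r\times\mathbb G_m^{n-r}\subset X$. Here $r\geq1$, and $r<n$ because $X\not\cong\PP^n$. For $t\in k^\times$, let $V_t$ be the closure in $X$ of $\PP^r\times\{t\}\times\mathbb G_m^{n-r-1}$, and let $Z_t=\PP^r\times\{(t,1,\dots,1)\}$. The divisor $V_t$ is Cohen--Macaulay because $X$ is smooth. So $(V_t,Z_t)$ is a $1$-pair, and $V_s\cap Z_t=\emptyset$ for $s\neq t$.
\end{proof}

\begin{rmk}
The theorem of \cite{R1} also covers, in any characteristic, the toric Frobenius maps $\F_m$ which raise the torus coordinates to the power $m$. This version does not extend to any other smooth projective toric variety either. Indeed, let $\ell$ be a prime invertible in $k$ and let $m\equiv1\pmod\ell$. If $t^\ell=1$, then $\F_m$ maps $V_t$ and $Z_t$ to themselves, so $\F_{m*}$ preserves the two properties in Lemma \ref{Pair}. The proof of Lemma \ref{Obstruction} then gives $\ell$ non-isomorphic indecomposable summands for arbitrarily large $m$, and $\ell$ can be arbitrarily large.
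\end{rmk}

\end{document}
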